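\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\wheel}{\mathcal{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}

\title{The Complexity of Quadrilateral-to-Standard Conversion\\ in Normal Surface Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burton's conversion algorithm computes the standard vertex normal surfaces of a $3$--manifold triangulation from the quadrilateral ones. He conjectured that its running time is polynomial in the number $n$ of tetrahedra and the size $\sigma$ of the output. We disprove this conjecture. There are closed one-vertex triangulations with $\sigma=O(n^2)$ on which the algorithm takes exponential time for a suitable order of the coordinates, and exponential expected time for a random order. With the coordinates in their natural order, every compact $3$--manifold has triangulations that give counterexamples. We also prove output-sensitive upper bounds that hold for every order. The conjecture is true for triangulations of bounded vertex degree, and for closed one-vertex triangulations in which a fixed proportion of the edges are free of local degeneracies. For all closed simplicial triangulations the running time is quasi-polynomial in $\sigma$.
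\end{abstract}

\section{Introduction}\label{s-intro}

Many problems in $3$--manifold topology, including unknot recognition and connected sum decomposition \cite{jt}, can be solved by searching through the vertex normal surfaces of a triangulation. These surfaces correspond to certain extreme rays of a polyhedral cone, and listing them is often the most expensive part of the computation.

For a triangulation with $n$ tetrahedra there are two versions of this list. The \emph{standard solution set} lives in $\R^{7n}$, and most topological theorems refer to it. Tollefson's \emph{quadrilateral solution set} \cite{tollefson} lives in $\R^{3n}$, and is much cheaper to compute. Burton \cite[Algorithm~5.15]{convert} showed how to convert the second into the first. This allows enumeration methods, such as the later tree traversal of Burton and Ozlen \cite{tree}, to work in the smaller space.

The conversion algorithm was proved correct, but with no bound on its running time. It is a variant of the double description method \cite{motzkin}, so its cost depends on the lengths of the lists that it builds along the way. In Burton's experiments these never exceeded $\frac32$ times the size $\sigma$ of the output, and he conjectured that the running time is polynomial in $n$ and $\sigma$ \cite[Conjecture~5.16]{convert}. Later work \cite{complexity,faces} records this evidence, and notes that the best theoretical bound remains exponential. To our knowledge the conjecture has stayed open, and no output-sensitive bound has been proved.

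In this paper we show that the conjecture is false, and we prove it for two broad classes of triangulations. The algorithm leaves open the order in which it processes the coordinates at a vertex, and so we say for each result which orders it covers. Our main results are the following.
\begin{itemize}
\item Theorem~\ref{t-wheel} gives closed orientable one-vertex triangulations with $\sigma=(n+1)^2/4+1$. For a suitable order the algorithm builds a list of at least $2^{(n-5)/2}$ vectors. For a uniformly random order the longest list has expected length $2^{\Omega(n)}$.
\item Theorems~\ref{t-natural} and~\ref{t-every} treat the natural order, by increasing coordinate position. Here $\sigma$ is polynomial in $n$, and the algorithm builds a list of at least $n^{(1-o(1))\log_2 n}$ vectors. This happens for closed one-vertex triangulations, and also for triangulations of any prescribed compact $3$--manifold.
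\item Theorem~\ref{t-lists} and Corollary~\ref{c-positive} give upper bounds for every order. The conjecture holds when the vertex links have bounded size, and for closed one-vertex triangulations in which a fixed proportion of the edges are \emph{regular} (Definition~\ref{d-regular}). For closed simplicial triangulations the running time is $\sigma^{O(\log\sigma)}$.
\end{itemize}

For general polytopes, the failure of insertion algorithms is well understood through the work of Avis, Bremner and Seidel \cite{abs} and Bremner \cite{bremner}. Our counterexamples use the idea behind the ``dwarfed'' polytopes of \cite{abs}: a product with many vertices is cut down to few vertices by an inequality that arrives late. The difficulty is to realise this in a $3$--manifold, since Theorem~\ref{t-many} shows that many triangulations have exponentially large output. Earlier extremal constructions \cite{complexity,bps} aim to make $\sigma$ large, whereas we need it to be small. We nevertheless borrow two of their ingredients, a two-tetrahedron pillow and a twisted gluing of folded tetrahedra.

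Section~\ref{s-normal} recalls the algorithm and the results of \cite{convert} that we use. Section~\ref{s-lists} studies the intermediate lists. Section~\ref{s-positive} completes the upper bounds, and Section~\ref{s-negative} constructs the counterexamples. Section~\ref{s-open} states what remains open, and an appendix collects the notation.

\section{Normal Surfaces and the Conversion Algorithm}\label{s-normal}

Throughout, $\tri$ is a triangulation of a compact connected $3$--manifold, with $n$ tetrahedra and with vertices $V_1,\ldots,V_v$. Tetrahedra may be glued to themselves, and several edges or vertices of one tetrahedron may be identified.

\begin{defn}[Solutions]\label{d-solution}
A vector in $\R^{7n}$ has one coordinate for each of the four triangle types and three quadrilateral types in each tetrahedron. The positions are numbered tetrahedron by tetrahedron. Each corner of each tetrahedron face is cut off by one triangle type and one quadrilateral type, and the sum of these two coordinates is the \emph{arc count} at that corner.

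A \emph{solution} is a real vector whose arc counts agree across every face gluing. A vector is \emph{constrained} if it has at most one non-zero quadrilateral coordinate in each tetrahedron. A non-negative constrained solution is \emph{admissible}.
\end{defn}

Let $T_r$ be the set of triangle positions at the vertex $V_r$, and put $d=\max_r|T_r|$. The \emph{vertex link} $\ell(V_r)$ is the solution equal to $1$ on $T_r$ and $0$ elsewhere. We say that $\x$ \emph{dominates} $\y$ if $\y$ vanishes wherever $\x$ does.

\begin{defn}[Solution Sets]\label{d-sets}
The \emph{standard solution set} contains one vector from each admissible extreme ray of the cone of non-negative solutions. Its size is denoted by $\sigma$. The \emph{quadrilateral solution set} is defined in the same way from Tollefson's equations in $\R^{3n}$.
\end{defn}

We use the following standard facts; see \cite[Sections~3 and~4, Example~5.14]{convert}.

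\begin{lemma}\label{l-facts}
\begin{enumerate}[(i)]
\item A solution with no non-zero quadrilateral coordinates is a linear combination of vertex links.
\item Every admissible vector is a non-negative combination of the standard solution set. Its quadrilateral part is a non-negative combination of the quadrilateral solution set.
\item A non-zero admissible vector $\x$ is a multiple of a member of the standard solution set if and only if every admissible vector that it dominates is a multiple of $\x$.
\end{enumerate}
\end{lemma}

By (iii), distinct members of the standard solution set have distinct zero sets, so $\sigma\le2^{7n}$. Also by (iii), if some set of admissible vectors generates all admissible vectors by non-negative combinations, then this set has at least $\sigma$ elements.

For an admissible vector $\va$, let $\kappa_r(\va)$ be the result of subtracting the largest multiple of $\ell(V_r)$ that leaves it non-negative.

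\begin{algorithm}[{Burton \cite[Algorithm~5.15]{convert}}]\label{a-convert}
Extend each member of the quadrilateral solution set to an admissible vector from which no positive multiple of a vertex link can be removed, and call the resulting list $L_0$. Then for $r=1,\ldots,v$ perform \emph{stage $r$}:
\begin{enumerate}[1.]
\item Start a \emph{working list} $L$ with $-\ell(V_r)$ and the vectors $\kappa_r(\va)$ for $\va\in L_{r-1}$.
\item Process the positions $p\in T_r$ one at a time. To process $p$, keep the vectors of $L$ with $x_p\geq0$ and discard the others. In addition, for each pair $\mathbf{u},\mathbf{w}$ in the old list with $u_p>0>w_p$ that passes a compatibility and adjacency test, insert the point where the segment between them meets $x_p=0$.
\item Append $\ell(V_r)$, and call the result $L_r$.
\end{enumerate}
After rescaling, $L_v$ is the standard solution set.
\end{algorithm}

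The test in step~2 takes one scan through $L$, and we need nothing else about it beyond Theorem~\ref{t-burton} below. As in \cite{convert} we count arithmetic operations. If $N$ is the greatest length of any list during a run, then the running time is at least $N$ and at most $O(n^2N^3)$. The following conjecture is therefore a statement about $N$.

\begin{conjecture}[{Burton \cite[Conjecture~5.16]{convert}}]\label{cj}
Algorithm~\ref{a-convert} runs in time bounded by a polynomial in $n$ and $\sigma$.
\end{conjecture}

At any moment, let $C$ be the set of all quadrilateral positions together with the triangle positions processed so far. Let $C_r$ be its value at the end of stage $r$, with $C_0$ the set of quadrilateral positions. The \emph{truncation} $\tau_r$ sets all coordinates outside $C_r$ to zero. We need three sets of vectors:
\begin{itemize}
\item $K_C$ consists of the constrained solutions that are non-negative on $C$.
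\item $\A_r$ consists of the non-negative vectors that are the sum of a non-negative combination of $L_0$ and a real combination of $\ell(V_1),\ldots,\ell(V_r)$.
\item During stage $r$, the set $\B_C$ consists of those non-negative combinations of $-\ell(V_r)$ and the vectors $\kappa_r(\va)$, $\va\in L_{r-1}$, that are non-negative on $C$.
\end{itemize}
A \emph{basis} for a set is a minimal family of its members that generates it by non-negative combinations. The next result consists of the loop invariants $(\star)$ and $(\dagger)$ from the proof of \cite[Algorithm~5.15]{convert}, combined with \cite[Lemma~5.13]{convert}. It holds for every order of processing.

\begin{theorem}[Burton]\label{t-burton}
\begin{enumerate}[(i)]
\item Each $L_r$ consists of admissible vectors, and their images under $\tau_r$ form a basis for the set of constrained vectors in $\tau_r(\A_r)$.
\item Before and after each position is processed in stage $r$, we have $L\subseteq K_C$, and $\tau_r(\B_C)$ is a pointed polyhedral cone. The images under $\tau_r$ of the members of $L$ span distinct extreme rays of this cone, and they generate all of its constrained vectors.
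\end{enumerate}
\end{theorem}

\section{The Intermediate Lists}\label{s-lists}

The sets $\A_r$ and $\B_C$ are described by generators, which makes them awkward to compute with. In this section we relate them to $K_C$, which is described by equations and inequalities. This gives a criterion that forces a vector into the working list (Lemma~\ref{l-forced}), and general upper bounds on the lengths of the lists (Theorem~\ref{t-lists}).

\begin{lemma}\label{l-finished}
The vectors $\tau_r(L_r)$ form a basis for $\tau_r(K_{C_r})$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t-burton}(i), it suffices to show that $\tau_r(K_{C_r})$ is the set of constrained vectors in $\tau_r(\A_r)$. A constrained member of $\A_r$ is admissible, which gives one inclusion.

For the other, let $\x\in K_{C_r}$. Adding large multiples of the vertex links makes $\x$ admissible. By Lemma~\ref{l-facts} we can therefore write $\x=\y+\sum_j\mu_j\ell(V_j)$, where $\y$ is a non-negative combination of $L_0$. The vector $\y+\sum_{j\le r}\mu_j\ell(V_j)$ agrees with $\x$ on $C_r$ and with $\y$ elsewhere. It therefore lies in $\A_r$ and has the same truncation as $\x$.
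\end{proof}

\begin{lemma}\label{l-negative}
During stage $r$, suppose that $\y\in K_C$ has a negative coordinate in $T_r$. Then $\tau_r(\y)\in\tau_r(\B_C)$.
\end{lemma}

\begin{proof}
Since $\y\in K_{C_{r-1}}$, Lemma~\ref{l-finished} gives $\tau_{r-1}(\y)=\sum_{\va}\lambda_{\va}\tau_{r-1}(\va)$, where $\va$ ranges over $L_{r-1}$ and $\lambda_{\va}\ge0$. The solution $\y-\sum\lambda_{\va}\kappa_r(\va)$ vanishes on $C_{r-1}$, so it equals $\sum_{j\ge r}\mu_j\ell(V_j)$ for some real $\mu_j$. Each $\kappa_r(\va)$ is non-negative and $\y$ has a negative coordinate in $T_r$, so $\mu_r<0$. Thus $\sum\lambda_{\va}\kappa_r(\va)+\mu_r\ell(V_r)$, which agrees with $\y$ on $C_r$, lies in $\B_C$.
\end{proof}

\begin{defn}[Rigid Vector]\label{d-rigid}
A vector $\y\in K_C$ is \emph{$C$--rigid} if every solution that vanishes on $\{p\in C\mid y_p=0\}$ is a multiple of $\y$.
\end{defn}

\begin{lemma}\label{l-forced}
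During the last stage, the working list contains a non-zero multiple of every $C$--rigid vector that has a negative coordinate.
\end{lemma}

\begin{proof}
Let $\y$ be such a vector. Its negative coordinates lie in $T_v$, and $\tau_v$ is the identity. By Lemma~\ref{l-negative} and Theorem~\ref{t-burton}(ii), $\y$ is a non-negative combination of members of $L$. These are non-negative on $C$, so each member that is used vanishes on $\{p\in C\mid y_p=0\}$. It is therefore a multiple of $\y$.
\end{proof}

\begin{theorem}\label{t-lists}
For every triangulation and every order of processing, $|L_r|\le\sigma$ for all $r$, and
\[ N\le\min\bigl\{(\sigma+1)^{d+1},\ 2^{7n+1}\bigr\}. \]
In particular, Conjecture~\ref{cj} holds for triangulations whose vertex links have bounded size.
\end{theorem}

\begin{proof}
Let $\va\in L_r$, and write $\va$ as a positive combination of members $\mathbf{v}_i$ of the standard solution set. By Lemma~\ref{l-finished}, each $\tau_r(\mathbf{v}_i)$ is a non-negative combination of $\tau_r(L_r)$. Substituting, we obtain $\tau_r(\va)$ as such a combination. The coefficient of $\tau_r(\va)$ in it is at least $1$, by the minimality of a basis. All basis vectors are non-negative and non-zero, so the other coefficients vanish. Hence some $\tau_r(\mathbf{v}_i)$ is a positive multiple of $\tau_r(\va)$. Different vectors $\va$ lead to different $\mathbf{v}_i$, and so $|L_r|\le\sigma$.

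Now consider a working list $L$ in stage $r$, and put $\nu=|L_{r-1}|\le\sigma$. The coefficient vectors that give members of $\B_C$ form a cone in the non-negative orthant of $\R^{\nu+1}$. This cone is cut out by at most $d$ further inequalities, one for each position in $C\cap T_r$, since the inequalities for $C_{r-1}$ hold automatically. Each of its extreme rays is determined by $\nu$ tight inequalities, so it has at most
\[ \binom{\nu+1+d}{\nu}\le(\nu+1)^{d+1} \]
extreme rays. Its linear image $\tau_r(\B_C)$ has no more than this, and Theorem~\ref{t-burton}(ii) gives $|L|\le(\sigma+1)^{d+1}$.

For the second bound, note that members of $L$ that are non-negative on $T_r$ survive into $L_r$. There are at most $\sigma\le2^{7n}$ of these. Suppose that two other members $\y,\y'$ have the same zero set in $C$. For small $\epsilon>0$, the vector $\y-\epsilon\y'$ lies in $K_C$ and has a negative coordinate in $T_r$. Lemma~\ref{l-negative} then puts $\tau_r(\y)-\epsilon\tau_r(\y')$ in $\tau_r(\B_C)$. This is impossible, because $\tau_r(\y)$ and $\tau_r(\y')$ span distinct extreme rays. So there are at most $2^{7n}$ other members.
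\end{proof}

\section{The Positive Direction: Large Outputs}\label{s-positive}

Theorem~\ref{t-lists} leaves the case of vertices with large links. We show here that such a vertex forces the output to be large, unless the faces around it are degenerate. In this section $\tri$ is closed.

\begin{defn}[Regular Edge]\label{d-regular}
A face of $\tri$ is \emph{degenerate} if two of its three edges are identified, or if it has two edges in common with another face. An edge is \emph{regular} if it lies in no degenerate face.
\end{defn}

A simplicial triangulation has no degenerate faces.

\begin{theorem}\label{t-many}
Suppose that a vertex $V$ has a link with $d_V$ triangles and meets $\rho$ regular edges. Then $\sigma\ge2^{\rho^2/(40d_V)}$.
\end{theorem}

The surfaces that we count are formed from the link of $V$ by adding tubes around edges, as with the thin edge links of Jaco and Rubinstein \cite{jr}. We choose the edges so as to exclude the exchange annuli of Jaco and Tollefson \cite{jt}, although we argue directly with coordinates.

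\begin{proof}
\emph{Step 1: Ordering the edges.}
Call two edges \emph{neighbours} if they lie in a common non-degenerate face. This face is unique. The corner of the face between the two edges gives an edge of a vertex link, joining an end of one to an end of the other. The neighbouring pairs among any $s$ edges of $\tri$ thus give a simple planar graph on $2s$ vertices, so there are fewer than $6s$ such pairs. Hence one of the $s$ edges has at most $11$ neighbours among the rest. By repeatedly removing such an edge and placing it last, we order the edges of $\tri$ so that each has at most $11$ earlier neighbours.

\smallskip
\emph{Step 2: Choosing an independent set.}
Let $e$ be a regular edge. For each face containing $e$, we say that $e$ \emph{uses} the later of the other two edges of that face. Any edge is used at most $11$ times, since each use is determined by one of its earlier neighbours.

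Two regular edges at $V$ \emph{conflict} if they lie in a common face or use a common edge. An edge $e$ of degree $\deg e$ has at most $2\deg e+10\deg e$ conflicts. The degrees of the vertices in the link of $V$ sum to $3d_V$. So the degrees in the conflict graph sum to at most $36d_V$, and $\rho\le3d_V$. By Tur\'an's theorem there is a conflict-free set $I$ of regular edges at $V$ with
\[ |I|\ge\frac{\rho^2}{36d_V+\rho}\ge\frac{\rho^2}{40d_V}. \]

\emph{Step 3: Building surfaces.}
For $J\subseteq I$, let $S_J$ be the boundary of a small regular neighbourhood of the graph formed by $V$ and the edges of $J$. This graph is connected, so $S_J$ is connected. At most one of the three edges of any face lies in $J$, so $S_J$ is normal. A face with no edge in $J$ contains at most one arc of each type. In a face with an edge in $J$, every arc runs between the other two edges.

The edges of $I$ that $S_J$ avoids are precisely those of $J$. The $2^{|I|}$ surfaces $S_J$ therefore have pairwise non-proportional vectors, and it remains to show that each lies on an extreme ray.

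\smallskip
\emph{Step 4: Extremality.}
Let $\y$ be the vector of $S_J$, and let $\x$ be an admissible vector dominated by $\y$. Give each normal disc of $S_J$ the value $x_p/y_p$, where $p$ is its type. Call an arc of $S_J$ \emph{unbalanced} if the discs on its two sides have different values. An arc that is the only one of its type in its face is balanced, because $\x$ is a solution. So every unbalanced arc lies in a face with an edge in $J$.

Suppose that unbalanced arcs exist. Choose one, in a face $F$ whose edge $e\in J$ uses the edge $g$ of $F$, so that $g$ is as late as possible. This arc ends at a point of $g$. The discs around that point form a cycle, and the value cannot change exactly once around a cycle. So another unbalanced arc ends there, in a face $F'$. We have $F'\neq F$, since $g$ appears only once in $F$.

Let $e'$ be the edge of $F'$ in $J$. By the choice of $g$, it is the later of the other two edges of $F'$, so $e'$ also uses $g$. Since $I$ is conflict-free, $e'=e$. But then $F$ and $F'$ share both $e$ and $g$, contradicting the regularity of $e$.

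All arcs are therefore balanced. Since $S_J$ is connected, $\x$ is a multiple of $\y$, and Lemma~\ref{l-facts}(iii) completes the proof.
\end{proof}

\begin{corollary}\label{c-positive}
The following bounds hold for closed triangulations and every order of processing.
\begin{enumerate}[(i)]
\item If $\tri$ has one vertex and at least $\epsilon n$ regular edges, then $N\le2\sigma^{1120/\epsilon^2}$. Thus Conjecture~\ref{cj} holds for each fixed $\epsilon>0$.
\item If $\tri$ has no degenerate faces, then $N\le2\sigma^{1120v}$ and $N\le(\sigma+1)^{1+640\log_2\sigma}$. In particular, the running time on simplicial triangulations is $\sigma^{O(\log\sigma)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $d_V=4n$, so $\sigma\ge2^{\epsilon^2n/160}$, and we apply $N\le2^{7n+1}$.

In (ii), a link with $d$ triangles has $d/2+2$ vertices, so its centre meets more than $d/4$ edges. Hence $d\le640\log_2\sigma$. Both bounds now follow from Theorem~\ref{t-lists} and $4n\le vd$. Finally $v\le\sigma$, since every vertex link is in the standard solution set, and so $n=O(\sigma\log\sigma)$.
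\end{proof}

\section{The Negative Direction: Counterexamples}\label{s-negative}

The preceding results suggest where to look for a counterexample: at a vertex with a large link, surrounded by degenerate faces. Section~\ref{s-blocks} introduces building blocks whose solutions can be written down by hand. Section~\ref{s-wheels} uses them to obtain exponential lower bounds, and Section~\ref{s-natural} treats the natural order.

We label the vertices of each tetrahedron $0,1,2,3$. The notation $\Delta(abc)\to\Delta'(a'b'c')$ means that these two faces are glued, with $a,b,c$ matched to $a',b',c'$ respectively.

\subsection{Isosceles Tetrahedra and Pillows}\label{s-blocks}

\begin{defn}[Isosceles Tetrahedron]
A tetrahedron of $\tri$ is \emph{isosceles} if its edges $02$ and $03$ are identified in $\tri$, and so are its edges $12$ and $13$, in either direction. It is \emph{folded} if it carries the gluing $(012)\to(013)$. Folded tetrahedra are isosceles.
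\end{defn}

Write $t_0,\ldots,t_3$ for the triangle coordinates in a tetrahedron, and $q_{ab|cd}$ for the coordinate of the quadrilateral separating edge $ab$ from edge $cd$.

\begin{lemma}\label{l-isosceles}
In an isosceles tetrahedron, every constrained solution has $q_{02|13}=q_{03|12}=0$ and $t_2=t_3$.
\end{lemma}

\begin{proof}
Let $w(ab)$ be the sum of the coordinates of the disc types that meet the edge $ab$. This is the sum of the arc counts at $a$ and $b$ in either adjacent face, so for a solution it takes the same value on identified edges. Hence
\[ 0=w(02)+w(13)-w(03)-w(12)=2(q_{03|12}-q_{02|13}). \]
At most one of these two coordinates is non-zero, so both vanish. Then $0=w(02)-w(03)=t_2-t_3$.
\end{proof}

We may therefore describe a constrained solution in an isosceles tetrahedron by four numbers $(t_0,t_1,t_2;q)$, where $q=q_{01|23}$. Its arc counts, listed in the order of the corners, are
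\begin{equation}\label{e-arcs}
\begin{aligned}
(023)&\colon\ (t_0+q,\,t_2,\,t_2), &\qquad (012)&\colon\ (t_0,\,t_1,\,t_2+q),\\
(123)&\colon\ (t_1+q,\,t_2,\,t_2), & (013)&\colon\ (t_0,\,t_1,\,t_2+q).
\end{aligned}
\end{equation}
In particular, the gluing that folds a tetrahedron imposes no further equation.

\begin{defn}[Pillow]\label{d-pillow}
A \emph{pillow} consists of a tetrahedron $\Gamma$ and a folded tetrahedron $\Sigma$, with gluings $\Gamma(023)\to\Sigma(023)$ and $\Gamma(123)\to\Sigma(123)$.
\end{defn}

This is the triangular pillow of \cite[Section~4]{complexity}. It is a ball with three vertices, bounded by the triangles $\Gamma(012)$ and $\Gamma(013)$, which meet along all three edges. Both of its tetrahedra are isosceles.

To \emph{insert a pillow at a corner} of an interior face, we cut along the face and fill the gap with a pillow, placing the vertex $2=3$ at the chosen corner. This does not change the manifold, the set of vertices, or the identifications between existing edges.

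\begin{lemma}\label{l-pillow}
Suppose that an interior face has arc counts of the form $(\mu,c,c)$ in every constrained solution, and insert a pillow at the first corner. The constrained solutions of the new triangulation are those of the old, extended using two free parameters $g,h$ by
\[ \Gamma\colon(c,\,c,\,\mu-g;\ g),\qquad \Sigma\colon(c+g-h,\ c+g-h,\ \mu-g;\ h). \]
The insertion multiplies $\sigma$ by at most $4$.
\end{lemma}

\begin{proof}
By \eqref{e-arcs} the two boundary faces of the pillow have equal arc counts, so the old equations still hold. The formulae then follow from \eqref{e-arcs}.

An extension of $\x$ is admissible precisely when $\x$ is admissible, $0\le g\le\mu$ and $0\le h\le c+g$. In that case we can write $g=\theta\mu$ and $h=\eta(c+\theta\mu)$ with $\theta,\eta\in[0,1]$. This extension is linear in $\x$, and affine in each of $\theta$ and $\eta$ separately. So all admissible vectors are generated by the extensions of the old standard solution set with $\theta,\eta\in\{0,1\}$.
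\end{proof}

\subsection{Wheels and Exponential Lists}\label{s-wheels}

\begin{defn}[Wheel Triangulation]\label{d-wheel}
For $k\ge2$, the triangulation $\wheel_k$ has $n=2k+1$ tetrahedra $\Delta_1,\Delta'_1,\ldots,\Delta_k,\Delta'_k,\Theta$. For each $i$ we glue
\[ \Delta_i(123)\to\Delta'_i(123),\qquad \Delta_i(012)\to\Delta'_i(031),\qquad \Delta_i(013)\to\Delta'_i(021). \]
We then glue $\Delta'_i(023)\to\Delta_{i+1}(023)$ for $i<k$, and close up with
\[ \Delta'_k(023)\to\Theta(023),\qquad \Theta(012)\to\Theta(013),\qquad \Theta(123)\to\Delta_1(230). \]
\end{defn}

The final twisted gluing is of the kind used in \cite{complexity,bps} to merge vertices.

\begin{lemma}\label{l-manifold}
$\wheel_k$ is a one-vertex triangulation of a closed orientable $3$--manifold, and all of its tetrahedra are isosceles.
\end{lemma}

\begin{proof}
Following the gluings, we find that the directed edges fall into the classes below, where a bar reverses direction.
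\[
\begin{array}{c|cccccc}
 & 01 & 02 & 03 & 12 & 31 & 32\\ \hline
\Delta_i & e_i & e_{i-1} & e_{i-1} & f_i & f_i & e_0\\
\Delta'_i & e_{i-1} & e_i & e_i & f_i & f_i & e_0\\
\Theta & f_0 & e_k & e_k & \bar e_0 & e_0 & e_0
\end{array}
\]
So every tetrahedron is isosceles, no edge is identified with its reverse, and there are $2k+2=n+1$ edges. The edges $f_i$ and $e_0$ identify the vertices $1,2,3$ of all tetrahedra. The gluings identify all vertices labelled $0$, and $e_0$ merges the two classes. The Euler characteristic is therefore $1-(n+1)+2n-n=0$, which implies that the vertex link is a sphere \cite[\S60]{st}.

Give the $\Delta_i$ and $\Theta$ the sign $+$, and the $\Delta'_i$ the sign $-$. As permutations of $\{0,1,2,3\}$, the gluings between opposite signs are even, and the two gluings between equal signs are odd. Hence the manifold is orientable.
\end{proof}

\begin{lemma}\label{l-wheel}
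The constrained solutions of $\wheel_k$ form a vector space with free parameters $c$, $z$, $q_1,\ldots,q_k$ and $q'_1,\ldots,q'_k$. They are given by
\begin{gather*}
\Delta_i\colon(s_i,\ c+q'_i,\ c;\ q_i),\qquad \Delta'_i\colon(s_i,\ c+q_i,\ c;\ q'_i),\qquad \Theta\colon(\lambda_k-z,\ c-z,\ c;\ z),\\
\text{where}\qquad \lambda_i=c+\sum_{j\le i}(q'_j-q_j)\qquad\text{and}\qquad s_i=\lambda_{i-1}-q_i.
\end{gather*}
The standard solution set of $\wheel_k$ has size $\sigma=(k+1)^2+1$.
\end{lemma}

\begin{proof}
We apply \eqref{e-arcs} to each gluing. The gluings along faces $(023)$ and $(123)$ force $t_2$ to take a common value $c$ in all tetrahedra. Each of the two remaining gluings between $\Delta_i$ and $\Delta'_i$ says that they share a value $t_0=s_i$, and that their values of $t_1$ are $c+q'_i$ and $c+q_i$ respectively. The equation at corner $1$ of $\Delta_i(123)$ then holds automatically. The equations that remain are
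\[ s_i+q'_i=s_{i+1}+q_{i+1}\quad(i<k),\qquad s_k+q'_k=t_0(\Theta)+z,\qquad t_1(\Theta)+z=c=s_1+q_1. \]
This gives the stated formulae.

Consider the directed graph with rim nodes $0,\ldots,k$, a hub $*$, and the following weighted arcs, where $1\le i\le k$:
\begin{align*}
s_i&\colon\ i-1\to i, & q_i&\colon\ i-1\to *, & q'_i&\colon\ *\to i,\\
z&\colon\ k\to0, & \lambda_k-z&\colon\ k\to *, & c-z&\colon\ *\to0.
\end{align*}
The equations above say exactly that these weights form a circulation, with flow $\lambda_i$ through node $i$. The other coordinates $c$, $c+q_i$ and $c+q'_i$ are sums of arc weights. So the admissible vectors form the cone of non-negative circulations, whose extreme rays correspond to the simple directed cycles. One such cycle is the rim. Each of the others passes through the hub, and is determined by the rim nodes at which it enters and leaves. There are $(k+1)^2$ of these.
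\end{proof}

The inequalities $c+q_i\ge0$ follow from $c\ge0$. If they are processed while $c$ may still be negative, however, then they tie many of the $q_i$ together and create many extreme rays. The next theorem makes this precise.

\begin{theorem}\label{t-wheel}
Run Algorithm~\ref{a-convert} on $\wheel_k$, where $n=2k+1$ and $\sigma=(k+1)^2+1$.
\begin{enumerate}[(i)]
\item For some order of processing, $N\ge2^{k-2}$.
\item For a uniformly random order, the expected value of $N$ is $2^{\Omega(n)}$.
\end{enumerate}
In particular, Conjecture~\ref{cj} is false.
\end{theorem}

\begin{proof}
There is only one stage, so Lemma~\ref{l-forced} applies throughout. All of the vectors that we construct have $c=-1$. Each therefore has a negative coordinate, and no two are proportional. Let $Q_i$ be the position of $t_1$ in $\Delta'_i$, which holds $c+q_i$. Let $P_i$ be the position of $t_0$ in $\Delta_i$, which holds
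\begin{equation}\label{e-s}
s_i=c+\sum_{j<i}q'_j-\sum_{j\le i}q_j.
\end{equation}

(i) Begin by processing $Q_1,\ldots,Q_k$ and $P_2,\ldots,P_k$, and let $C$ be the resulting set. For each of the $2^{k-2}$ sequences $1=j_1<j_2<\cdots<j_{u+1}=k$, define $\y$ by
\[ c=-1,\qquad q_1=\cdots=q_k=1,\qquad q'_1=j_2+1,\qquad q'_{j_a}=j_{a+1}-j_a\quad(2\le a\le u), \]
with all other parameters zero. Then $c+q_i=0$ for every $i$, and \eqref{e-s} gives $s_i=j_{a+1}-i\ge0$ for $j_a<i\le j_{a+1}$. Hence $\y\in K_C$.

Consider a solution that vanishes wherever $\y$ does in $C$. It is constrained, so Lemma~\ref{l-wheel} applies. It has $q_i=-c$ for all $i$, and its only other free quadrilateral parameters are $q'_{j_1},\ldots,q'_{j_u}$. The equations $s_{j_2}=\cdots=s_{j_{u+1}}=0$ determine these in turn as multiples of $c$. So $\y$ is $C$--rigid, and Lemma~\ref{l-forced} gives $N\ge2^{k-2}$.

(ii) Put $b=4000$ and $m=\lfloor k/3b\rfloor$, and take $k$ large enough that $n\le7mb$. Divide the indices $1,\ldots,3mb$ into $m$ consecutive blocks, each made up of three consecutive thirds of length $b$. Call a set of $2m$ positions \emph{good} if, for each block, it contains one $Q_i$ with $i$ in the middle third and one $P_{i}$ with $i$ in the last third. The first $2m$ positions processed form a good set with probability
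\[ b^{2m}\Big/\binom{4n}{2m}\ \ge\ \Bigl(\frac{mb}{2en}\Bigr)^{2m}\ \ge\ (14e)^{-2m}\ \ge\ 2000^{-m}. \]

Suppose that this happens, and choose an index $a_j$ in the first third of the $j$th block for each $j$. Set $c=-1$, and set $q_i=1$ for the $m$ processed positions $Q_i$. Set $q'_{a_1}=2$ and $q'_{a_j}=1$ for $j>1$, and let all other parameters be zero. By \eqref{e-s}, all $2m$ processed coordinates vanish. As in (i), these equations determine the non-zero parameters from $c$, so the vector is $C$--rigid. There are $b^m$ choices, and so the expected value of $N$ is at least $(b/2000)^m=2^m$.
\end{proof}

\subsection{The Natural Order}\label{s-natural}

An implementation might simply process the positions of each $T_r$ in increasing order, which we call the \emph{natural order}. The proof of Theorem~\ref{t-wheel} does not cover this, since every tetrahedron of $\wheel_k$ contains the coordinate $c$. The folded tetrahedron of a pillow does not contain it, and so we insert pillows and number these tetrahedra first. Each pillow may multiply $\sigma$ by four, so we use only logarithmically many.

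\begin{theorem}\label{t-natural}
There is an infinite family of closed orientable one-vertex triangulations with $\sigma\le n^6$ for which, in the natural order, $N\ge n^{(1-o(1))\log_2n}$.
\end{theorem}

\begin{proof}
For $m\ge1$, put $b=2^m+1$ and $k=mb$. By Lemma~\ref{l-wheel}, the faces $\Delta_i(123)$ and $\Delta'_i(023)$ of $\wheel_k$ have arc counts
\[ (c+q_i+q'_i,\ c,\ c)\qquad\text{and}\qquad(\lambda_i,\ c,\ c). \]
Insert a pillow at the first corner of both faces for each $i\in\{b,2b,\ldots,mb\}$, and call their parameters $g_i,h_i$ and $g'_i,h'_i$ respectively. The result has one vertex and $n=2k+1+4m$ tetrahedra. By Lemma~\ref{l-pillow},
\[ \sigma\le16^m\bigl((k+1)^2+1\bigr)\le n^6. \]

Number the folded tetrahedra of the $2m$ pillows first, and let $C$ be the set reached once their $8m$ triangle positions are processed. These positions hold the values
\begin{equation}\label{e-four}
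c+g_i-h_i,\qquad c+q_i+q'_i-g_i,\qquad c+g'_i-h'_i,\qquad \lambda_i-g'_i
\end{equation}
for $i\in\{b,2b,\ldots,mb\}$.

Choose indices $a_1,\ldots,a_m$ with $(j-1)b<a_j<jb$. Define $\y$ by
\[ c=-1,\qquad g_{jb}=g'_{jb}=1,\qquad q_{jb}=2,\qquad q'_{a_1}=4,\qquad q'_{a_j}=2\quad(j>1), \]
with all other parameters zero. Then $\lambda_{jb}=1$ for $j=1,\ldots,m$, so every value in \eqref{e-four} vanishes and $\y\in K_C$.

In any solution that vanishes wherever $\y$ does in $C$, the equations from \eqref{e-four} give $g_{jb}=g'_{jb}=\lambda_{jb}=-c$ and $q_{jb}=-2c$. The values $\lambda_{jb}$ then determine $q'_{a_1},\ldots,q'_{a_m}$ in turn. So $\y$ is $C$--rigid, and Lemma~\ref{l-forced} gives $N\ge(b-1)^m=2^{m^2}$. Since $\log_2n=(1+o(1))m$, the theorem follows.
\end{proof}

If we allow more vertices, then the topology of the manifold plays no role.

\begin{theorem}\label{t-every}
Every compact connected $3$--manifold has an infinite family of triangulations with $\sigma=O(n^4)$ for which, with the vertices and tetrahedra suitably numbered and in the natural order, $N\ge n^{(1-o(1))\log_2n}$.
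\end{theorem}

\begin{proof}
\emph{Step 1: A chain of folded tetrahedra.}
Fix a simplicial triangulation of the manifold with an interior face, and insert a pillow there. Call the result $\tri_0$, and let $\sigma_0$ be the size of its standard solution set. The edge $01$ of the folded tetrahedron $\Sigma$ lies in no other tetrahedron. Subdivide this edge into a path with vertices $U_0,\ldots,U_k$.

This replaces $\Sigma$ by a chain of folded tetrahedra $\Theta_1,\ldots,\Theta_k$, with $\Theta_i(123)\to\Theta_{i+1}(023)$. Their vertices $2$ and $3$ all lie at one vertex $V$, which is distinct from every $U_i$. By \eqref{e-arcs}, a constrained solution takes the form
\[ \Theta_i\colon(\lambda_{i-1}-z_i,\ \lambda_i-z_i,\ c;\ z_i) \]
on the chain, and the two end faces have arc counts $(\lambda_0,c,c)$ and $(\lambda_k,c,c)$. We regard $\lambda_i$ as a weight on $U_i$, and $z_i$ as a weight on the edge $U_{i-1}U_i$.

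\smallskip
\emph{Step 2: Bounding the output.}
An admissible vector $\x$ satisfies $0\le z_i\le\min(\lambda_{i-1},\lambda_i)$. By taking level sets and then their components, we can write $(\lambda,z)$ as a non-negative combination of indicator vectors of subpaths, where a single vertex counts as a subpath.

Let $t_0$, $t_1$ and $q$ be the total coefficients of the subpaths that contain $U_0$ but not $U_k$, $U_k$ but not $U_0$, and both ends respectively. Then $\lambda_0=t_0+q$ and $\lambda_k=t_1+q$. Replacing the chain by $\Sigma\colon(t_0,t_1,c;q)$ therefore gives an admissible vector $\x_0$ on $\tri_0$.

Conversely, each of the $k^2$ choices of one subpath of the first kind and one of the second gives a linear way of lifting admissible vectors from $\tri_0$. The vector $\x$ is a convex combination of such lifts of $\x_0$, plus a non-negative combination of subpaths that contain neither end. There are at most $k^2$ of these subpaths, and each gives an admissible vector supported on the chain. So the standard solution set has size at most $k^2(\sigma_0+1)$.

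Now put $b=2^m$ and $k=(m+1)b$. For $j=1,\ldots,m$, insert a pillow with parameters $g_j,h_j$ at corner $1$ of the face $\Theta_{jb}(123)$, whose arc counts are $(\lambda_{jb},c,c)$. The result has $n=k+2m+O(1)$ tetrahedra, and Lemma~\ref{l-pillow} gives $\sigma\le4^mk^2(\sigma_0+1)=O(n^4)$.

\smallskip
\emph{Step 3: Bounding the working list.}
Number the vertex $V$ last, and the folded tetrahedra of the $m$ new pillows first. Consider the moment in the last stage when the positions at $V$ in these tetrahedra have been processed. Then $C$ consists of all quadrilateral positions, all triangle positions away from $V$, and the positions holding $c+g_j-h_j$.

For each $j$, choose a subpath that starts at $U_{jb}$ and runs forward along fewer than $b$ edges. These $m$ subpaths are disjoint and avoid $U_0$ and $U_k$. Define $\y$ by taking $(\lambda,z)$ to be the indicator vector of their union, with $c=-1$, $g_j=1$ and $h_j=0$. Outside the chain and the new pillows, let $\y$ equal $-\ell(V)$. Then $\y\in K_C$.

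Let $\x$ be a solution that vanishes wherever $\y$ does in $C$. In the pillows we obtain $h_j=0$ and $\lambda_{jb}=g_j=-c$. The zero triangle coordinates of the $\Theta_i$ force $\lambda$ and $z$ to be constant along each chosen subpath. Off these subpaths we have $z_i=0$, and then $\lambda_i=0$.

So $\x+c\y$, where $c$ is the parameter of $\x$, vanishes on the chain and the new pillows. It also vanishes at all quadrilateral positions, and at all triangle positions away from $V$. By Lemma~\ref{l-facts}(i) it is zero. Thus $\y$ is $C$--rigid, and Lemma~\ref{l-forced} gives $N\ge b^m=2^{m^2}$. Once more $\log_2n=(1+o(1))m$.
\end{proof}

The enumeration algorithm \cite[Algorithm~5.17]{convert} calls Algorithm~\ref{a-convert} as its second step, so it inherits all of the lower bounds in this section.

\section{Remaining Questions}\label{s-open}

Our results refute Conjecture~\ref{cj}, but they leave three related questions unanswered.

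First, we have not shown that \emph{every} order of processing fails, as Bremner \cite{bremner} did for general polytopes. Some carefully chosen order might always keep the lists short.

Second, we do not know whether any algorithm performs the conversion in time polynomial in $n$ and $\sigma$ for all triangulations. By Theorem~\ref{t-lists} the finished lists $L_r$ are never longer than the output, so it would be enough to carry out a single stage efficiently. Hardness results are known for other normal surface problems \cite{he}, but they do not appear to apply here.

Third, the counterexamples are built from degenerate faces, and Corollary~\ref{c-positive} requires many edges to avoid such faces. Minimal and $0$--efficient triangulations \cite{jr} may contain many degenerate faces, and we have not settled the conjecture for these classes.

\appendix
\section*{Appendix: Notation}

\begin{center}
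\begin{tabular}{l|l|l}
\emph{Symbol} & \emph{Meaning} & \emph{Introduced in}\\ \hline
$n$, $v$ & Numbers of tetrahedra and vertices & Section~\ref{s-normal}\\
$T_r$, $d$ & Triangle positions at $V_r$; largest $|T_r|$ & Section~\ref{s-normal}\\
$\ell(V)$ & Vertex link & Section~\ref{s-normal}\\
$\sigma$ & Size of the standard solution set & Definition~\ref{d-sets}\\ \hline
$L_r$, $L$ & Finished list; working list & Algorithm~\ref{a-convert}\\
$N$ & Greatest length of any list & Section~\ref{s-normal}\\
$C$, $C_r$ & Positions at which non-negativity is enforced & Section~\ref{s-normal}\\
$\kappa_r$, $\tau_r$ & Removal of $\ell(V_r)$; truncation to $C_r$ & Section~\ref{s-normal}\\
$K_C$ & Constrained solutions, non-negative on $C$ & Section~\ref{s-normal}\\
$\A_r$, $\B_C$ & Cones in the loop invariants & Section~\ref{s-normal}\\ \hline
$(t_0,t_1,t_2;q)$ & Coordinates in an isosceles tetrahedron & Section~\ref{s-blocks}\\
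$\Gamma$, $\Sigma$ & Tetrahedra of a pillow & Definition~\ref{d-pillow}\\
$\wheel_k$ & Wheel triangulation & Definition~\ref{d-wheel}
\end{tabular}
\end{center}

\end{document}
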